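\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\begin{document}
\title{On the orders of Hamiltonian cycle systems with a given full automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every finite group $G$ and every odd $v>28|G|$, we decide whether $G$ is the full automorphism group of a Hamiltonian cycle system of order $v$. A bound linear in $|G|$ cannot be avoided. If $G$ is non-trivial and $|G|$ divides $v-1$, we settle all orders when $G$ is solvable, and all but finitely many pairs $(G,v)$ otherwise. In particular, every binary group occurs.
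\end{abstract}

\section{Introduction}
Throughout, groups are finite and $v\ge3$ is odd. A \emph{Hamiltonian cycle system} HCS$(v)$ is a decomposition $\HH$ of the complete graph $K_v$ into Hamiltonian cycles. The permutations of the vertices that preserve $\HH$ form its \emph{full automorphism group} $\Aut(\HH)$. A group is \emph{binary} if it has exactly one involution.

Systems with a large group have been studied extensively; see the survey \cite{Sur}. Cyclic systems are treated in \cite{BD} and $1$-rotational ones in \cite{BRT}. The only doubly transitive systems \cite{BBM} are the \emph{affine} ones, which consist of the cycles $(0,c,2c,\ldots)$ on $\Z_p$, $p$ prime, and have full group AGL$(1,p)$.

Buratti, Lovegrove and Traetta \cite{BLT} proved that $\Aut(\HH)$ has odd order, is binary, or is AGL$(1,p)$. They realized all these groups apart from the non-solvable binary ones, at special orders such as $4|G|+1$. They also reduced the missing case to the existence of $1$-rotational systems over large binary groups, which can now be deduced from work of M\"uyesser and Pokrovskiy \cite{MP}. Chee, Gao and Nguyen \cite{CGN} recently estimated the number of systems with full group $\Z_q$, where $q$ is a fixed prime or $4$, and so determined the sufficiently large orders at which these groups occur.

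We consider the problem for arbitrary groups:
\begin{quote}
\emph{Find the pairs $(G,v)$ that are \emph{realizable}, in the sense that $G\cong\Aut(\HH)$ for some HCS$(v)$ $\HH$.}
\end{quote}
Call $(G,v)$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(A)] $G$ has odd order or is binary, and $v\equiv1\pmod{|G|}$;
\item[(B)] $G$ has odd order and cyclic Sylow subgroups, and $v\equiv0\pmod{|G|}$;
\item[(C)] $G$ is a Frobenius group of odd order with cyclic kernel $K$, and $v\equiv|K|\pmod{|G|}$.
\end{itemize}

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] Every realizable pair other than $(\mathrm{AGL}(1,p),p)$ is admissible.
\item[(ii)] Every admissible pair with $v>28|G|$ is realizable.
\item[(iii)] Every pair of type (A) with $G\ne1$ is realizable, with the definite exceptions
\[(\Z_2,3),\ (\Z_2,5),\ (\Z_4,5),\ (\Z_2,7),\ (\Z_3,7),\ (\Q_8,9)\]
and the possible exception of finitely many pairs in which $G$ is non-solvable and $v\le6|G|+1$.
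\end{enumerate}
\end{thm}

\begin{cor}
A group is the full automorphism group of an HCS of odd order if and only if it has odd order, is binary, or is AGL$(1,p)$ for an odd prime $p$.
\end{cor}

Part (i) is proved in Section \ref{nec}. Sections \ref{odd} and \ref{bin} deal with type (A), and Sections \ref{free} and \ref{final} with types (B) and (C). We use \cite{MP} only for the words ``finitely many'' in (iii). The bound in (ii) is best possible up to the constant. Remark \ref{open} shows this and lists what is left open.

\section{The admissible orders}\label{nec}
We start from two known facts. The first is in \cite[Theorem 3.2]{CGN}, and the second is \cite[Theorem 3.2]{BLT} together with its proof.

\begin{lem}\label{known}
Let $\HH$ be an HCS$(v)$.
\begin{enumerate}
\item[(a)] A non-identity automorphism fixes at most one vertex, and a group of automorphisms has at most one non-regular orbit on the vertices.
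\item[(b)] An involutory automorphism fixes one vertex $\infty$ and reflects every cycle about it. If there is such an automorphism and $\HH$ is not affine, then $\Aut(\HH)$ is binary and therefore fixes $\infty$.
\end{enumerate}
\end{lem}

\begin{thm}\label{necessary}
Let $\HH$ be a non-affine HCS$(v)$ and $G=\Aut(\HH)$. Then $(G,v)$ is admissible. If $G$ fixes no vertex, then either $K=G$ is semiregular, or $G$ is a Frobenius group with a cyclic semiregular kernel $K$. In both cases every Sylow subgroup of $K$ fixes a cycle.
\end{thm}
\begin{proof}
If $G$ fixes a vertex, (A) follows from Lemma \ref{known}. Otherwise $|G|$ is odd. Either $G$ is semiregular, and we put $K=G$, or $G$ acts on its only non-regular orbit as a Frobenius group, whose kernel $K$ is semiregular on all the vertices. In both cases $v\equiv|K|\pmod{|G|}$.

A prime dividing $|K|$ divides $v$, so it does not divide the number $(v-1)/2$ of cycles. Hence each Sylow subgroup of $K$ fixes a cycle. It acts on this cycle by rotations and so is cyclic. A Frobenius kernel is nilpotent by Thompson's theorem, so in the second case $K$ is cyclic.
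\end{proof}

Walecki's system $\WW_N$ on $\{\infty\}\cup\Z_{2N}$ consists of the cycles
\[C_i=(\infty,0,1,-1,2,-2,\ldots,N)+i,\]
where $C_i=C_{i+N}$. It is not affine for $N\ge3$. Indeed, number the vertices of a cycle $0,1,2,\ldots$, starting at $\infty$. In an affine system the automorphism that fixes $\infty$ and sends vertex number $1$ to number $2$ also sends number $3$ to number $6$, and this fails in $\WW_N$. Thus $\Aut(\WW_N)=\Z_{2N}$ for $N\ge3$.

We shall use the method of differences in the following form. Let $G$ act freely on the edges of $K_v$, and take Hamiltonian cycles $D_i$ fixed by subgroups $G_i$. If the $G_i$-orbits of edges of the $D_i$ together represent each $G$-orbit of edges once, then the $G$-translates of the $D_i$ form an HCS$(v)$.

\section{An inflation construction}\label{odd}
In this section $|G|$ is odd. The construction is modelled on the starter-translate sequencings of Anderson and Ihrig \cite{AI1}.

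Every abelian group $A$ of odd order has permutations $\sigma,\tau$ with $\sigma^2=\tau^2=1$ such that $x\mapsto\sigma(x)-x$ and $x\mapsto\tau(x)-x$ are bijective, and the transpositions of $\sigma$ and $\tau$ form a Hamiltonian path on $A$. This is clear for $A=0$. Given such $\sigma,\tau$ on $A$, take on $A\times\Z_q$ the maps $(x,y)\mapsto(\sigma x,-y)$ and $(x,y)\mapsto(\tau x,-y)$, replacing $-y$ by $1-y$ in the second map when $\tau x=x$. We get $q$ copies of the old path, joined at their ends into one.

Let $A\neq1$ be an abelian normal subgroup of $G$, and let $m$ be even. Let $\KK$ be a $G/A$-invariant HCS on $\{\infty\}\cup((G/A)\times[m])$, where $[m]=\{1,\ldots,m\}$ and groups act by left multiplication. Each vertex $w\ne\infty$ of $\KK$ is an $A$-orbit on $G\times[m]$. We call it a \emph{fibre} and identify it with $A$, so that $A$ acts by translations.

The group $G/A$ acts freely on the edges and on the cycles of $\KK$. For one cycle $(\infty,w_1,\ldots,w_s)$ from each orbit, choose $\theta_1,\ldots,\theta_{s-1}\in\Aut(A)$ with every $\theta_i-1$ invertible, for instance $\theta_i=-1$. Take the following edges:
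\begin{itemize}
\item those joining $x\in w_i$ to $\theta_i(x)\in w_{i+1}$;
\item the transpositions of $\sigma$ in $w_1$, and the images under $\theta_{s-1}\cdots\theta_1$ of the transpositions of $\tau$ in $w_s$;
\item those joining $\infty$ to the vertex of $w_1$ and the vertex of $w_s$ missed by these pairs.
\end{itemize}
They form a Hamiltonian cycle on $\{\infty\}\cup(G\times[m])$. The end fibres $w_1,w_s$ of the chosen cycles represent each $G$-orbit of fibres once. It follows that every $G$-orbit of edges is represented once. So the translates of the new cycles form an HCS$(m|G|+1)$, which we call an \emph{inflation} of $\KK$.

\begin{lem}\label{infl}
An inflation $\HH$ of $\KK$ has $\Aut(\HH)=G$ in each of these cases:
\begin{enumerate}
\item[(a)] the stabilizer $\Aut(\KK)_\infty$ is $G/A$;
\item[(b)] for one chosen cycle $\theta_1=\eta$, where $\eta$ is not conjugate to $\eta^{-1}$ in $\Aut(A)$, and all other maps $\theta_i$ in the construction are $-1$.
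\end{enumerate}
\end{lem}
\begin{proof}
In every cycle of $\HH$, numbered from $\infty$, the fibres are the sets of non-zero positions congruent to $i$ or $1-i$ modulo $2s$, for $1\le i\le s$. Hence $\Aut(\HH)_\infty$ permutes the fibres and induces automorphisms of $\KK$. The kernel of this action is semiregular on a fibre, so it is $A$. In case (a) this gives $\Aut(\HH)_\infty=G$.

In case (b), given a fibre $w$, take a cycle in which $\infty$ has a neighbor in $w$. Its edges from $w$ to the next fibre form an affine map. Attach to $w$ the conjugacy class of its linear part. Since $\Aut(\HH)_\infty$ normalizes $A$, it preserves these classes. The class of $\eta$ occurs on exactly one $G$-orbit of fibres, the other classes being those of $-1$ or $\eta^{-1}$. So $\Aut(\HH)_\infty$ preserves a regular $G$-orbit of vertices, and again equals $G$.

As this stabilizer has odd order, $\HH$ is not affine. Suppose that $\Aut(\HH)\ne G$. By Theorem \ref{necessary}, $\Aut(\HH)$ is a Frobenius group with a normal subgroup $P$ of prime order $p$ that rotates some cycle. We have $v>p$, since otherwise $P$ would fix all cycles and $\HH$ would be affine. The $P$-orbit of $\infty$ occupies the positions divisible by $v/p$ in this cycle. It is $G$-invariant, so it contains a fibre. Hence $v/p$ divides $i$, $2s+1-i$ and $2s+i$ for some $i$, which is impossible.
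\end{proof}

\begin{thm}\label{oddthm}
If $G\neq1$ has odd order and $m\ge2$ is even, then $(G,m|G|+1)$ is realizable, unless it is $(\Z_3,7)$.
\end{thm}
\begin{proof}
Groups of odd order are solvable. So repeated inflation of an HCS$(m+1)$ gives an invariant system for $G$ and for each of its quotients.

For $|G|>3$ we use induction. Let $A=G$ if $|G|=9$, and let $A$ be a minimal normal subgroup otherwise. If $|A|=3$, then $|G/A|>3$ and Lemma \ref{infl}(a) applies. If $A=\Z_9$, use Lemma \ref{infl}(b) with $\eta=2$. Otherwise $A$ is the additive group of a field of order $q=p^e>3$, and we let $\eta$ be multiplication by a primitive element. Conjugacy of $\eta$ and $\eta^{-1}$ would, on comparing eigenvalues, give $q-1\mid p^i+1$ for some $0\le i<e$. But $p^i+1<q-1$.

For $G=\Z_3$ and $m\ge6$, apply Lemma \ref{infl}(a) to $\WW_{m/2}$, with a vertex of trivial stabilizer in the role of $\infty$. The pair $(\Z_3,13)$ is realized in \cite[Theorem 3.1]{BLT}.
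\end{proof}

\begin{lem}\label{trivial}
The pair $(1,2N+1)$ is realizable for $N\ge9$.
\end{lem}
\begin{proof}
We replace two cycles of $\WW_N$. If $N$ is odd, exchange between $C_0$ and $C_3$ the edges that have no even residue as an end. The $2$-factor arising from $C_i$, where $\{i,j\}=\{0,3\}$, connects each even $x$ to $2i-x$ and to $4i+2-2j-x$. The product of these reflections is translation by $-4$ or $8$, so the $2$-factor is a Hamiltonian cycle.

If $N$ is even, let $x_1,\ldots,x_N$ be the first terms of $0,1,-1,\ldots$, and put $x_i'=x_i+N$. Replace $C_0$ and $C_{N/2}$ by
\begin{gather*}
(\infty,\ x_1,x_2',x_1',x_2,\ x_3,x_4',x_3',x_4,\ \ldots,\ x_N),\\
(\infty,\ x_1',x_1,\ x_2,x_3',x_2',x_3,\ x_4,x_5',x_4',x_5,\ \ldots,\ x_N,x_N').
\end{gather*}
In both cases the involution $\lambda:x\mapsto x+N$ fails to fix a new cycle, so it is not an automorphism of the new system.

Let $\varphi$ be an automorphism of the new system. It maps at least $N-4>N/2$ cycles of $\WW_N$ into $\WW_N$. Two of these are consecutive, say $C_i$ and $C_{i+1}$, and $\varphi^{-1}\lambda\varphi$ fixes both. The edges of $C_{i+1}$ join vertices at distance $3$ or $5$ on $C_i$, except for the edges of the path $(2,1,\infty,N+1,N+2)+i$, where the distance is $2$. Hence $\varphi^{-1}\lambda\varphi$ fixes $\infty$, and so does $\varphi$. As $\varphi$ maps $C_i$ into $\WW_N$, it is a translation. It preserves the pair of removed cycles, so if $\varphi\ne1$ then $\lambda$ is a power of $\varphi$. Thus $\varphi=1$.
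\end{proof}

\section{Doubling path systems}\label{bin}
In this section $G$ is binary, $\lambda$ is its involution and $Q=G/\langle\lambda\rangle$.

A \emph{path system} on a set $X$ is a family $(P_x)_{x\in X}$ of directed Hamiltonian paths such that $P_x$ starts at $x$, the last vertices are distinct, and every pair of vertices is an edge of exactly two paths. Its automorphisms are the permutations $\rho$ with $\rho P_x=P_{\rho x}$ for all $x$, and they form a semiregular group. A \emph{$(Q,m)$-system} is a path system on $X=Q\times[m]$ admitting $Q$. A \emph{terrace} of a group is a Hamiltonian path whose left translates form a path system.

The following passage from paths to cycles is classical for terraces (see \cite{Ol}), and appears without the group in \cite[Lemma 4.3]{CGN}. Regard the points of $X$ as the $\langle\lambda\rangle$-orbits on $G\times[m]$. Above each pair in $X$ lie two perfect matchings. Give one of them to each of the two paths through that pair. Every path thus becomes two disjoint paths. Join their first vertices to $\infty$ and their last vertices to each other. The result is an HCS$(m|G|+1)$, called a \emph{lift}.

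A $(Q,m)$-system has a $G$-invariant lift, obtained by making one choice for each $Q$-orbit of pairs. This is consistent even when an involution of $Q$ reverses a pair. Such an involution interchanges the two paths, and its preimages in $G$, having order $4$, interchange the two matchings.

\begin{lem}\label{rigid}
If $|Q|\ge2$, $m\ge2$ and a $(Q,m)$-system exists, then $(G,m|G|+1)$ is realizable. Also, $(\Z_2,v)$ is realizable for $v\ge9$.
\end{lem}
\begin{proof}
It suffices to find a $G$-invariant lift in which the stabilizer of $\infty$ is $G$. Such a lift is not affine, and Lemma \ref{known}(b) applies. An automorphism fixing $\infty$ commutes with $\lambda$, so it induces an automorphism of the path system. Only $1$ and $\lambda$ induce the identity.

Given a lift and a graph $F$ on $X$, we may \emph{flip} $F$ by exchanging the two matchings above each of its edges. Suppose that $\rho$ is induced by automorphisms of both lifts. Then $\rho$ preserves the set of triples spanning an odd number of edges of $F$. Indeed, choose a path through each side of a triple. The three corresponding matchings form a hexagon or two triangles, and flipping $F$ changes the outcome exactly for the odd triples.

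For $I\subseteq[m]$, let $F_I$ be the union of the complete graphs on $Q\times\{i\}$, $i\in I$. If $I\ne[m]$, then $F_I$ has at least two isolated vertices. So its edges are exactly the pairs that lie in odd triples only.

Take a $G$-invariant lift and flip $F_I$ for a uniformly random $I$. Let $\rho\notin Q$ be an automorphism of the path system. By semiregularity, each orbit of $\langle Q,\rho\rangle$ contains at least two $Q$-orbits. Discarding one from each leaves a set $I_0\subset[m]$ with $|I_0|\ge m/2$, such that $\rho$ preserves no $F_J$ with $\emptyset\ne J\subseteq I_0$. Hence, once $I\setminus I_0$ is fixed, $\rho$ is induced for at most one value of $I\cap I_0$. This event therefore has probability at most $2^{-\lceil m/2\rceil}\le1/m$. It depends only on the coset $\rho Q$, and there are at most $m-1$ such cosets. So some $I$ avoids all these events.

Finally, $\WW_N$ is a lift of the system of translates of the terrace $(0,1,-1,\ldots)$ of $\Z_N$, and it induces all of $\Z_N$. For $N\ge4$, flip the single edge $\{0,1\}$. A translation that is still induced preserves this edge, so it is trivial.
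\end{proof}

\begin{lem}\label{solvable}
If $G\neq\Z_2$ is solvable, a $(Q,m)$-system exists for every $m\ge1$, except when $G=\Q_8$ and $m=1$.
\end{lem}
\begin{proof}
By Anderson and Ihrig \cite{AI2}, every solvable binary group other than $\Q_8$ has a symmetric sequencing, so its quotient by the involution has a terrace. Applied to $G\times\Z_m$, this settles odd $m$. Applied to $\Q_{16}$, it settles $G=\Q_8$, $m=2$.

It remains to pass from $m$ to $2m$, much as in \cite[Section 2]{BLT}. Take a second copy $X'$ of $X$. Replace each path $(x_1,\ldots,x_N)$ by $(x_N,\ldots,x_1,x_1',\ldots,x_N')$ and by the path from $x_1'$ to $x_1$ whose edges are $x_Nx_N'$ and all $x_ix_{i+1}'$ and $x_i'x_{i+1}$. These paths form a $(Q,2m)$-system.
\end{proof}

For non-solvable groups we use a special case of a detachment theorem of Bahmanian and Rodger \cite[Theorem 3.1]{BR}.

\begin{lem}\label{detach}
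Let $\Sigma$ be a loopless multigraph whose vertices are partitioned into classes, so that the multiplicity of a pair depends only on the classes of its ends. Contract each class to a vertex, keeping all edges and loops. Suppose that the result decomposes into connected spanning subgraphs, in each of which every class $T$ has degree $2|T|$. Then $\Sigma$ decomposes into Hamiltonian cycles.
\end{lem}

\begin{lem}\label{nonsolvable}
If $G$ is non-solvable, a $(Q,m)$-system exists for every $m\ge7$.
\end{lem}
\begin{proof}
The Sylow $2$-subgroups of $G$ are generalized quaternion, so those of $Q$ are dihedral. Let $O$ be the largest normal subgroup of odd order of $Q$. By the Gorenstein--Walter theorem \cite{GW}, $Q/O$ is $A_7$ or lies between PSL$(2,q)$ and P$\Gamma$L$(2,q)$ for an odd $q>3$. An almost simple group is $2$-generated whenever its quotient by the socle is \cite{DL}, so $Q/O=\langle g,h\rangle$.

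An \emph{orthomorphism} of a group is a permutation $\theta$ such that $x\mapsto x^{-1}\theta(x)$ is bijective. It has exactly one fixed point. Groups with non-cyclic Sylow $2$-subgroups have orthomorphisms, by the solution of the Hall--Paige conjecture (see \cite{HP}). Let $\theta$ be one of $Q/O$. Then $x\mapsto\theta(xg)$ and $x\mapsto\theta(xh)$ are orthomorphisms too. These three maps lift to orthomorphisms $\alpha,\beta,\gamma$ of $Q$, respectively: when $xO$ is to be mapped to $yO$, for fixed representatives $x,y$, send $xo$ to $xo^{-1}x^{-1}y$. The quotients $o^{-2}x^{-1}y$ then run through a coset of $O$.

The group $O$ has a terrace, by \cite{AI2} applied to $O\times\Z_2$. Define a multigraph $\Theta$ on two copies $Q_1,Q_2$ of $Q$ as follows.
\begin{itemize}
\item Join each $x\in Q_1$ to $\alpha(x)\in Q_2$ and to $\beta(x)\in Q_2$.
\item In $Q_1$, put a left translate of the terrace on the coset of $O$ fixed by $\gamma$, and add an edge from $x$ to $\gamma(x)$ for every $x$ outside this coset.
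\item Do the same in $Q_2$ with $\alpha$ in place of $\gamma$.
\end{itemize}
The translates of $\Theta$ cover every pair twice. Modulo $O$, each $x$ in the first copy is connected to $xg$. It is also connected to $xh$, through $\theta(xh)$ in the first copy and then $\theta^2(xh)$ and $\theta(xh)$ in the second. Every edge of this connected quotient lifts to a perfect matching between two cosets, and the terrace in $Q_1$ connects one coset. So if we delete the terrace in $Q_2$ and double the one in $Q_1$, we get a connected spanning multigraph $E$ with all degrees even.

Split $[m]$ into sets $T_1,T_2$ of sizes $t_1=\lceil m/2\rceil$ and $t_2=\lfloor m/2\rfloor$. Replace each $x\in Q_i$ by the class $\{x\}\times T_i$, and each edge of $\Theta$ by a complete bipartite graph. At each of the two ends of each terrace, add a complete graph on the class and join the class to a new vertex $\omega$. If $O=1$ the ends coincide, and this is done twice. We obtain a $2m$-regular multigraph $\Sigma$, and the translates of $\Sigma-\omega$ cover every pair in $X$ twice.

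Contract the classes, with $\{\omega\}$ as a class of its own. As $m\ge7$, we have $t_1^2\ge2m$ and $t_1t_2\ge t_2^2\ge m$. So we can remove $m$ copies of $E$. All remaining degrees are multiples of $2m$. Split the vertices into vertices of degree $2m$ and apply Petersen's $2$-factor theorem. This divides the remainder into $m$ subgraphs with equal degrees at every vertex. After adding a copy of $E$ to each, we can apply Lemma \ref{detach}.

Thus $\Sigma-\omega$ decomposes into $m$ Hamiltonian paths, and each $Q$-orbit contains two of their ends. The pairs of ends define a $2$-regular multigraph on $[m]$. Orient its cycles, and direct the paths accordingly. Their translates form a $(Q,m)$-system.
\end{proof}

\section{A construction without fixed vertices}\label{free}
Without a fixed vertex, cycles with different stabilizers must be combined. The first lemma will ensure that those with large stabilizers are connected.

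\begin{lem}\label{units}
Let $a\ge3$ be odd, $r\in\Z_a$, $m\ge28$, $k\ge2$ and $d\geq1$. Let $S_1,\ldots,S_m\subseteq\Z_a$ have size $s=kd\ge a-\max(1,a/4)$. Then the elements of each $S_i$ can be labelled $s_i(l,j)$, for $1\le l\le k$ and $0\le j<d$, so that every $\nu_l=\sum_{i,j}r^js_i(l,j)$ is a unit.
\end{lem}
\begin{proof}
For $1\le i\le14$, averaging gives $c_i$ such that $M_i=\{x\in S_{2i-1}:c_i-x\in S_{2i}\}$ has at least $s^2/a$ elements. Call $(x,c_i-x)$, $x\in M_i$, an \emph{$i$-couple}. With $e=\lceil k/28\rceil$ we have
\[|M_i|-2(e-1)>a/2 .\]
For $a=3$ this holds since $e=1$ and $|M_i|\ge2$. For $a\ge5$ the left side is at least $s^2/a-s/14\ge57a/112$.

Cover $[k]$ by $\lceil k/2\rceil$ pairs. Assign them to the indices $i\le14$ so that each index receives at most $e$ pairs, mutually disjoint. Label the sets so that the two members of every couple have the same label, and so that $(l,0)$ and $(l',0)$ carry $i$-couples whenever $\{l,l'\}$ is assigned to $i$. Permuting $i$-couples among their labels changes no $\nu_l$.

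Now treat the pairs in turn. For $\{l,l'\}$ assigned to $i$, the Chinese remainder theorem gives $z$ such that $\nu_l+z$ and $\nu_{l'}-z$ are units. Suppose $z\ne0$. More than $a/2$ of the $i$-couples are still intact, so two of them have first members $x$ and $x+z$. Permute the intact couples to bring these to $(l,0)$ and $(l',0)$, and exchange their first members. This breaks two couples, makes $\nu_l$ and $\nu_{l'}$ units, and changes no other sum.
\end{proof}

Let $G=A\rtimes B$, where $A=\Z_a$, $a=2n+1\ge3$, and $B$ is cyclic of odd order $b$. Let $\KK$ be a $B$-invariant HCS on a set $W$, and fix $w_0\in W$. Then $G$ acts on $V=A\times W$ by $(s,g)(x,w)=(g(x)+s,gw)$. We consider two cases.
\begin{itemize}
\item[(F)] Each non-identity element of $B$ fixes only $0$ in $A$ and only $w_0$ in $W$. We allow $B=1$. Put $y=1$ and $m=|W|$.
\item[(Z)] $G$ is non-cyclic with cyclic Sylow subgroups, $A=G'$, and $B=\langle y\rangle$ is semiregular on $W$ with $m$ orbits. Every cycle of $\KK$ has stabilizer $1$ or $B$.
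\end{itemize}
In both cases $m$ is odd, $G$ acts freely on the edges of $K_V$, and $y$ acts on $A$ as multiplication by a unit $r$ of odd order $d$. By the H\"older--Burnside--Zassenhaus theorem, every non-cyclic group of odd order with cyclic Sylow subgroups splits as in (Z), with $\gcd(a,(r-1)b)=1$. In that case $3\le d<a/2$. Also, every prime divisor $p$ of $a$ is at least $7$, since $r$ has odd order greater than $1$ modulo $p$.

\begin{lem}\label{loads}
In case (Z) there are positive integers $q_1,\ldots,q_t\le a/4$, with $t\le7d$, all congruent to $a$ modulo $d$, whose sum is $fa+n+1$ for some integer $f\ge0$.
\end{lem}
\begin{proof}
Write $a=qd+c$ with $0<c<d$. If $a=p^e$, then $d\mid p-1$ and $c=1$. Otherwise $d\le\phi(a)/4$. So always $c\le a/4$. If $q\le6$, then $\gcd(c,a)=1$, and we take $t\le a<7d$ copies of $c$ with $tc\equiv n+1\pmod a$.

If $q\ge7$, let $L$ be the largest integer at most $a/4$ that is congruent to $c$ modulo $d$. Then $L\ge c+d>2c$ and $2L-c\geq L+d>a/4$, so
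\[6dL-7dc\ge\tfrac{5d}{3}(2L-c)>a .\]
Choose $S\in[7dc,6dL]$ with $S\equiv n+1\pmod a$, and $t\in(6d,7d]$ with $tc\equiv S\pmod d$. As $tc\le S\le tL$, the number $S$ is a sum of $t$ terms from $\{c,c+d,\ldots,L\}$.
\end{proof}

A \emph{track} is a cycle of $\KK$ formed by the $\langle y\rangle$-translates of a walk $w_0,w_1,\ldots,w_m=yw_0$. A set of tracks is \emph{coherent} if they lie in different $B$-orbits and the set of $\langle y\rangle$-orbits of $w_1,w_3,\ldots,w_{m-2}$ is the same for all of them.

\begin{thm}\label{extension}
Let $m\ge29$, and let $Y_1,\ldots,Y_{7d}$ be coherent tracks. Then there is a $G$-invariant HCS on $V$ with the following properties.
\begin{enumerate}
\item[(a)] Apart from fewer than $2|G|$ \emph{special} cycles, every cycle winds $a$ times around a cycle of $\KK$. Every cycle of $\KK$ lies below a non-special cycle, and the projection of every special cycle contains a cycle of $\KK$.
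\item[(b)] The cycles with an edge inside an $A$-orbit form one $G$-orbit of special cycles. Their other edges project onto the $B$-translates of the tracks in a non-empty initial segment of $Y_1,Y_2,\ldots$
\end{enumerate}
If $B=1$, any four cycles may be used instead of the coherent tracks. The special cycles then form one regular orbit, and the others are fixed by $A$.
\end{thm}
\begin{proof}
\emph{Laps.} Choose $\chi:W\to\langle r\rangle$ with $\chi(w_0)=1$ and $\chi(yw)=r\chi(w)$. Write $[x,w]=(\chi(w)x,w)$, so that $y[x,w]=[x,yw]$. On a track we define two kinds of paths, called \emph{laps}:
\begin{align*}
x\to x'&:\quad[x,w_0],[-x,w_1],[x,w_2],\ldots,[x,w_{m-1}],[x',w_m];\\
x\Rightarrow x'&:\quad[x,w_0],[-x,w_0],[x,w_1],[-x,w_1],\ldots,[-x,w_{m-1}],[x',w_m].
\end{align*}
We read $0\Rightarrow1$ as $0\to1$. Let $s_i$ be the change in the $A$-coordinate along the edge above $w_{i-1}w_i$. The $G$-orbits of edges above $w_{i-1}w_i$ correspond to the values of $s_i$. Two laps on the same track \emph{clash} if they have the same $s_i$ for some $i$.

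Put $u_i=\chi(w_{i-1})+\chi(w_i)$. This is a unit, because $r$ has odd order. For $i<m$ every lap has $s_i=\pm u_ix$, the sign being $+$ for $x\Rightarrow x'$ and $(-1)^i$ for $x\to x'$. We use the \emph{closing} laps $n\Rightarrow0$ and $-n\to0$, and three further types, with $n$ laps of each:
\[
\begin{array}{llll}
\text{I}&x\Rightarrow x+1&(0\le x<n),&s_m=u_mx+r;\\
\text{II}&x\to-x&(1\le x\le n),&s_m=-u_mx;\\
\text{III}&-x\to x+1&(0\le x<n),&s_m=u_mx+r.
\end{array}
\]
Distinct laps of one type do not clash. Any lap clashes with at most two laps of a given type. A closing lap clashes with at most one lap of type I and at most one of type III.

A lap of type I may also be run \emph{backward}, that is, along the walk $y^{-1}w_m,\ldots,y^{-1}w_0$. Translated by $y$ and read in the direction of the track, it has $s_1=-u_1x-1$ and $s_i=-u_ix$ for $i>1$. So distinct backward laps do not clash. Moreover, a lap of type I clashes with at most two other laps of type I run in the opposite direction, since only $i=1$ and $i=m$ can cause a clash.

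\emph{The special cycles.} For $D\subseteq[n]$, consider the sequence of laps
\[0\to1\to-1\to2\to-2\to\cdots\to n\to-n\to0,\]
with $x\to-x\to x'$ replaced by $x\Rightarrow x'$ for each $x\in D$. Put these laps on any of the tracks $Y_j$ and concatenate suitable $\langle y\rangle$-translates of them. By coherence, we get a walk from $[0,w_0]$ to $y^e[0,w_0]$ that, without its last vertex, meets each $\langle y\rangle$-orbit on $V$ once. Here $e$ is the number of forward laps minus the number of backward ones. If $e$ is prime to the order of $y$, the $\langle y\rangle$-translates of this walk form a Hamiltonian cycle. Coherence is not needed when $D=[n]$.

In case (F), take one such cycle, with $D$ representing the $B$-orbits on the pairs $\{x,-x\}$, $x\ne0$. These orbits are regular. Run all laps forward. Put the closing lap on a track of its own, and different types on different tracks, with at most $\max(1,\lfloor n/2\rfloor)$ laps on each. If $B=1$, only type I occurs and four tracks suffice. Otherwise $1\le|D|\le n/3$. Counting $0\to1$ as type I, we then have at most $n-1$ laps of each type, and seven tracks suffice. We use an initial segment of the tracks.

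In case (Z), take $q_1,\ldots,q_t$ and $f$ from Lemma \ref{loads}. Take one cycle with $D=[n]$ in which $L=\lfloor n/2\rfloor$ laps run backward, so that $e\in\{1,2\}$. Take also $f$ cycles with $D=\emptyset$, for which $e=a$. Divide the laps into batches. The first batch consists of the $n+1$ laps of the first cycle. Each further cycle gives a batch of $n$ laps of type II, and a batch of $n$ laps of type III with the closing lap.

Give $Y_j$ exactly $q_j\le L$ slots, list the slots track by track, and allot consecutive intervals of slots to the batches. A closing lap takes the last slot of its batch, and the first $L$ slots of the list are the backward ones. Fill the batches in order. Within a batch, clashes can arise on at most two tracks, which we fill first.
\begin{itemize}
\item In the first batch, one track may have slots of both directions. Fill the smaller group, of size $\ell\le L/2$, arbitrarily. At least $n-3\ell\ge L-\ell$ laps remain usable for the other group. In a later batch, the first track may already hold $\ell<L$ laps, and at least $n-2\ell\ge L-\ell$ laps of the batch are usable there.
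\item After this, at least $n-L-1\ge L-1$ laps are usable beside the closing lap, if there is one.
\end{itemize}
Every batch ends with more than $L$ forward slots. So these two tracks are different, and a track shared by two batches carries only forward laps. The other slots are filled arbitrarily, and no clash occurs.

The special cycles are the $G$-translates of the cycles just built. There are $|G|$ of them in case (F), and $(f+1)a\le7da/4+n<2ab$ in case (Z). The laps $x\Rightarrow x'$ represent every $G$-orbit of edges inside the $A$-orbits once, and no other edge orbit is represented twice.

\emph{The remaining edges.} On a track carrying $q\ge1$ laps, let $S_i$ be the set of unused values of $s_i$. Its size is $a-q=kd$ with $k\ge2$, so Lemma \ref{units} applies. For each $l$, start at $(0,w_0)$ and follow the track for $dm$ steps, changing the $A$-coordinate by $r^js_i(l,j)$ above the edge $y^j(w_{i-1}w_i)$. We arrive at $(\nu_l,y^dw_0)$. The element $(\nu_l,y^d)$ generates $A\times\langle y^d\rangle$, so the translates of our path under this group form a Hamiltonian cycle. These $k$ cycles represent each unused edge orbit above the track once.

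For every other regular $B$-orbit of cycles of $\KK$, do the same above one of its cycles, using Lemma \ref{units} with $d=1$ and with $|W|$ sets equal to $A$.

There remain, in case (Z), the $B$-fixed cycles carrying no lap. Each is generated by a walk $w_0,\ldots,w_m=y'w_0$ with $\langle y'\rangle=B$. As all primes dividing $a$ exceed $3$, there is a unit $\mu$ such that $\mu+\chi(w_1)$ and $\mu\chi(w_m)-\chi(w_{m-1})$ are units. The paths
\[[\mu x,w_0],[-x,w_1],[x,w_2],\ldots,[x,w_{m-1}],[\mu(x+1),w_m]\qquad(x\in A)\]
then represent each edge orbit above this cycle once. Since $\gcd(a,b)=1$, their $B$-translates form one Hamiltonian cycle. Every edge orbit is now represented once, and the stated properties hold by construction.
\end{proof}

\section{HCSs with prescribed order and full automorphism group}\label{final}

\begin{thm}\label{BC}
A pair $(G,v)$ of type (B) or (C), with $G\ne1$ and $v>28|G|$, is realizable.
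\end{thm}
\begin{proof}
Write $G=K\rtimes H$, where $H=1$ in type (B) and $H$ is a Frobenius complement in type (C). The group $H$ is cyclic, as it acts faithfully on a subgroup of prime order of $K$. We have $v=m|K|$, where $m=2N+1$, $N=J|H|$ and $J\ge14$.

Identify $H$ with $J\Z_N$, and consider the path system $P_i=(0,1,-1,\ldots)+i$ on $\Z_N$. The ends of each edge of $P_i$ have sum $2i$ or $2i+1$. As $J\ge14$ and $|H|$ is odd, the paths with $i\equiv0,1,\ldots,6\pmod J$ are edge-disjoint. So there is an $(H\times\Z_2)$-invariant lift $\mathcal Z=\{Z_i:i\in\Z_N\}$ on $U=\{\infty\}\cup(\Z_N\times\{\pm1\})$ in which these paths always receive the matching that changes sign. The signs alternate along $Z_0,\ldots,Z_6$, so these are coherent tracks with $w_0=\infty$.

The system $\mathcal Z$ is not affine. Indeed, the two alternating classes of the path $(c,2c,\ldots,-c)$ in $\Z_p$ have sums $\pm c/4$, so they determine the path. Hence $\Aut(\mathcal Z)$ fixes $\infty$, and it acts on the indices $i$ by translations, with a kernel of order $2$.

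If $K$ is cyclic, apply case (F) of Theorem \ref{extension} to $\mathcal Z$ with the tracks $Z_0,\ldots,Z_6$. Otherwise $H=1$ and $G=A\rtimes B$ as in case (Z), and we proceed in two steps. First apply case (F) to the cyclic group $\Z_b$ with trivial complement, using $Z_{-1},\ldots,Z_{-4}$. This gives a $B$-invariant system on $\Z_b\times U$. Above each of $Z_0,\ldots,Z_6$ we may choose its $b$ cycles to be those with successive differences
\[(\beta,\ \beta,\ 1-2\beta,\ \beta,-\beta,\ \ldots,\ \beta,-\beta),\qquad\beta\in\Z_b .\]
Each list has sum $1$, so these are $7b\ge7d$ coherent tracks. List those above $Z_0$ first, then those above $Z_1$, and so on, and apply case (Z).

In either case we get a $G$-invariant HCS$(v)$ $\HH$ whose $K$-orbits are indexed by $U$. Let $\Gamma=\Aut(\HH)$. As $v$ is composite and $K$ fixes no vertex, $|\Gamma|$ is odd by Lemma \ref{known}.

There are at least $14|G|$ cycles, and all but at most $3|G|$ of them wind $|K|$ times around some $Z_i$. In such a cycle the $K$-orbits are the classes of positions modulo $m$. Each automorphism maps some such cycle to such a cycle, so $\Gamma$ permutes the $K$-orbits. By Lemma \ref{known}(a), the kernel of this action is $K$. Every $Z_i$ is the projection of a cycle of $\HH$, and the projection of every cycle contains some $Z_i$. Hence $\Gamma/K\le\Aut(\mathcal Z)$, and being of odd order it embeds in $\Z_N$.

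This subgroup of $\Z_N$ preserves the set of those $i$ for which some cycle has both an edge inside a $K$-orbit and an edge above $Z_i$. By Theorem \ref{extension}(b), this set is the preimage of a non-empty interval of at most $11$ residues modulo $J$. Its stabilizer is $H$. Therefore $\Gamma=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Theorem \ref{necessary}.

For (iii), groups of odd order are covered by Theorem \ref{oddthm}. Let $G$ be binary and $v=m|G|+1$. The group $\Z_2$ is covered by Lemma \ref{rigid}, so assume $|G|>2$. Whenever a $(Q,m)$-system exists, $(G,v)$ is realizable or equals $(\Z_4,5)$. For $m\ge2$ this is Lemma \ref{rigid}. For $m=1$, use Walecki's system if $G$ is cyclic. If $G$ is not cyclic, any $G$-invariant lift is non-affine and so has full group $G$.

Lemmas \ref{solvable} and \ref{nonsolvable} now leave only $(\Q_8,9)$ and the non-solvable groups with $m\le6$. Every sufficiently large non-abelian group is sequenceable \cite{MP}, and the partial products of a sequencing form a terrace. Applied to $Q\times\Z_m$, this covers all but finitely many of the latter pairs.

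The six listed pairs are not realizable. For $v\le7$ the only systems are the affine ones and $\WW_3$ \cite{Col}. A system of order $9$ admitting $\Q_8$ would give, modulo $\lambda$, a terrace of $\Z_2^2$. Its three differences would be distinct and so have sum $0$, making its ends equal.

Part (ii) follows from (iii), Lemma \ref{trivial} and Theorem \ref{BC}.
\end{proof}

\begin{rem}\label{open}
The constant $28$ cannot be replaced by one smaller than $1$. For an odd prime $p$ and $e\ge2$, the pair $(\Z_{p^e},p^e)$ is admissible, but no cyclic HCS$(p^e)$ exists \cite{BD}.

Type (C) has exceptions too, such as the Frobenius group $\Z_{91}\rtimes\Z_3$ with $v=91$. For $p\in\{7,13\}$, a cycle containing an edge inside a $\Z_p$-orbit is fixed neither by $\Z_p$ nor by an element of order $3$. So the length of its orbit is divisible by $3p$. This requires at least $21+39$ cycles, and there are only $45$.

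We do not claim that $28$ is optimal. Besides the finitely many non-solvable pairs in (iii) and the trivial group with $v<19$, our constructions leave out only the pairs of types (B) and (C) with $v\le28|G|$. These amount to at most $28$ orders for each group of odd order with cyclic Sylow subgroups.
\end{rem}

\end{document}
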